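\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\swapnumbers
\theoremstyle{plain}
\newtheorem{blank}{}[section]
\newtheorem{proposition}[blank]{Proposition}
\newtheorem{corollary}[blank]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaprime}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{dblank}[blank]{}

\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\ran}{\R_{\mathrm{an}}}
\newcommand{\rqa}{\R_{\mathcal Q}}
\newcommand{\rr}{\mathfrak R}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Spiraling trajectories and tameness]
{Spiraling trajectories and tameness in expansions of the real field}
\author{Claude}
\date{Autonomous unpublished manuscript}

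\begin{abstract}
A trajectory that spirals into a singular point of a planar analytic vector
field, however degenerate, either defines the natural numbers over the real
field or is the image of a logarithmic spiral under a subanalytic
homeomorphism. Assouad dimension decides between the two cases.
\end{abstract}

\maketitle

\section{Introduction}

How complicated are the sets that can be built from one solution curve of a
differential equation? We answer this for every trajectory that tends to a
singular point of an analytic vector field in the plane, and for every
trajectory that tends to a limit cycle or to a polycycle of hyperbolic saddles.
The paper is meant to be readable both by model theorists and by those who work
on differential equations.

Let $\rbar$ be the real field, and let $\ran$ be its expansion by all analytic
functions restricted to compact boxes. The bounded sets definable in $\ran$ are
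the bounded subanalytic sets. ``Definable'' always allows parameters; see
\cite{DM} for a geometric account. An expansion of $\rbar$ is
\textbf{o-minimal} if each definable subset of $\R$ is a finite union of points
and intervals. It is \textbf{d-minimal} if, in each elementarily equivalent
structure, each definable subset of the line is the union of an open set and
finitely many discrete sets. Both properties pass to reducts, and both rule out
the definability of $\N$. At the other extreme, $(\rbar,\N)$ defines all Borel
sets \cite[(37.6)]{Ke}. Two structures are \textbf{interdefinable} if they
define the same sets.

\subsection*{Expansions by trajectories}
The classification of expansions of o-minimal structures by trajectories of
definable vector fields is a problem of Miller and Speissegger
\cite{MS,Mi11}. Miller \cite{Mi11} treated linear vector fields. Miller and
Speissegger \cite{MS} treated planar analytic vector fields at an elementary
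singular point, that is, one where the Jacobian has a nonzero eigenvalue. They
found a trichotomy: the expansion of $\ran$ by a trajectory is o-minimal, is
d-minimal without being o-minimal, or defines $\N$. As far as we know, the case
of a degenerate singular point has remained open.

The difficulty lies with foci. At an elementary focus the return map is
analytic, and everything is decided by whether its derivative equals $1$. At a
degenerate focus the return map is a composition of transition maps at the
singular points of a resolution. These may involve irrational powers,
logarithms, flat terms and divergent series, and we shall see that a derivative
different from $1$ no longer guarantees tameness.

\subsection*{Standing assumptions}
\begin{itemize}
\item $F$ is an analytic vector field with isolated zeros on an open set
$U\subseteq\R^2$.
\item $\gamma$ is a \textbf{trajectory} of $F$, by which we mean the image of an
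injective solution $g\colon[0,\infty)\to U$ whose closure in $U$ is compact.
\item $\Omega$ is the set of limit points of $g(t)$ as $t\to\infty$. If $\Omega$
is a single point, we take it to be $0$.
\end{itemize}
These assumptions lose nothing for polynomial vector fields. After an inversion
of the plane and the removal of a common factor, each nonperiodic half-orbit of
such a field is a subanalytic arc or a trajectory in this sense.

By the Poincar\'e--Bendixson theorem, $\Omega$ is disjoint from $\gamma$ and is
a zero of $F$, a periodic orbit or a polycycle. If $\Omega=\{0\}$, then the
polar angle of $g(t)$ has a finite limit or tends to $\pm\infty$. We say that
$\gamma$ \textbf{spirals} unless $\Omega=\{0\}$ and this limit is finite.

Call $F$ \textbf{subanalytically linear} at $0$ if there is a subanalytic
homeomorphism between compact neighborhoods of $0$, fixing $0$, that takes arcs
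of orbits of $F$ to arcs of orbits of some linear focus $\dot z=(a+ib)z$ with
$ab\neq0$.

\begin{thma}
If $\Omega=\{0\}$, then exactly one of the following holds.
\begin{enumerate}
\item $\gamma$ does not spiral, and $(\ran,\gamma)$ is o-minimal.
\item $F$ is subanalytically linear at $0$, and $(\ran,\gamma)$ is
interdefinable with $(\ran,\alpha^{\Z})$ for some $\alpha\in(0,1)$.
\item $(\rbar,\gamma)$ defines $\N$.
\end{enumerate}
\end{thma}

The structures in (2) are d-minimal (\ref{known}), so the trichotomy of
\cite{MS} holds at every singular point. Observe that no analytic functions are
needed to define $\N$ in (3).

A \textbf{$\boldsymbol\gamma$-set} is a set of the form
$\{x\in\R^n:\exists z\in\gamma^m,\ (x,z)\in S\}$ with $S$ semialgebraic. Here is
a version of the theorem in terms of dimension.

\begin{thmaprime}
If $\gamma$ spirals and $\Omega=\{0\}$, then the following are equivalent.
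\begin{enumerate}
\item $(\rbar,\gamma)$ does not define $\N$.
\item No countable $\gamma$-set in $\R$ has positive Assouad dimension.
\item $F$ is subanalytically linear at $0$.
\item $(\ran,\gamma)$ is d-minimal.
\end{enumerate}
\end{thmaprime}

Theorem~B, in Section~\ref{S:main}, shows how to tell the cases apart from a
resolution of $F$. Both cases occur at degenerate foci.

\begin{dblank}\label{examples}
(a) The field $(y,\,-x^5-x^2y)$ has nilpotent linear part. It is subanalytically
linear, since $(x,y)\mapsto(x^3,y)$ takes its orbits to those of the linear
focus $(3y,\,-x-y)$.

(b) Let $s>0$, put $G=(x^2+y^2)(x^2+y^4)^s$, and let $\theta$ be the polar
angle. The form $(x^2+y^2)(x^2+y^4)(d\log G+d\theta)$ is polynomial of degree
$5$ and depends affinely on $s$. It is positive on the radial field away from
$0$. So it defines a focus whose orbits are the curves
$Ge^{\theta}=\mathrm{const}$. An orbit meets the positive axes in geometric
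sequences with ratios $e^{-\pi/(1+s)}$ and $e^{-\pi/(1+2s)}$. If $s$ is
irrational, it therefore defines $\N$, by \ref{known}(2). If $s$ is rational, it
is definable in $(\ran,e^{2\pi\Z})$. Thus the trajectories in this family define
$\N$ exactly when $s$ is irrational.
\end{dblank}

We record some consequences.

\begin{corollary}
Let $\Omega=\{0\}$ and let $\rr$ be an o-minimal expansion of $\ran$. If
$\gamma$ does not spiral, then $(\rr,\gamma)$ is o-minimal. If $\gamma$ spirals,
$F$ is subanalytically linear at $0$, and $\rr$ defines no irrational power
function, then $(\rr,\gamma)$ is d-minimal. In all other cases $(\rr,\gamma)$
defines $\N$.
\end{corollary}

\begin{proof}
The first claim is \ref{nospiral}. For the others, Theorem~A allows us to
replace $\gamma$ by $\alpha^\Z$, and then \ref{known}(1) and \ref{known}(2)
apply.
\end{proof}

\begin{corollary}
Let $\mathcal G$ be a nonempty collection of trajectories, each spiraling into a
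zero of some planar analytic vector field. Then $(\ran,\mathcal G)$ defines $\N$
or is interdefinable with some $(\ran,\alpha^\Z)$.
\end{corollary}

\begin{proof}
If $\N$ is not definable, then each member of $\mathcal G$ may be replaced by a
group $\alpha^\Z$. By \ref{known}(2), the numbers $\alpha$ that occur are
rational powers of one another, so these groups are interdefinable over $\rbar$.
\end{proof}

Theorem~B also covers larger limit sets, where a fourth kind of structure
appears.

\begin{corollary}\label{hyperbolic}
If $\Omega$ is a periodic orbit, or a polycycle whose vertices are hyperbolic
saddles, then $(\ran,\gamma)$ is d-minimal or $(\rbar,\gamma)$ defines $\N$.
There is a cubic vector field with a trajectory $\gamma$ such that
$(\ran,\gamma)$ is d-minimal, is not o-minimal, and defines no infinite group
$\alpha^\Z$.
\end{corollary}

We use a criterion of Hieronymi and Miller \cite{HM}. They showed that $\N$ is
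definable as soon as some projection of a closed definable set has Assouad
dimension greater than its topological dimension. Two features of their proof
have parallels in ours. First, Assouad dimension is read off from magnified copies of a set
and is unchanged by closure, so asymptotic information suffices. Second, a set
that is too small can be enlarged by finitely many applications of one definable
operation. In \cite{HM}, following \cite{FHM} and an idea of Falconer, the
operation is a linear map that doubles dimension. Here it is the logarithm. By
magnifying $\gamma$ at a bad point of the resolution, we turn any countable
$\gamma$-set into another whose closure contains its logarithm. Finitely many
repetitions convert the sequence of returns of $\gamma$ into a countable set of
dimension~$1$. Only normal forms of finite order are needed, so divergence causes
no trouble.

Some other work should be credited. The criterion of \cite{HM} descends from
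Hieronymi's theorem on discrete sets \cite{H10}, and \ref{rescale}(3) is an
asymptotic form of the argument there for two multiplicative groups. Criteria of
this kind were recently applied to entire functions in \cite{H26}. Our count of
corners in \ref{parity} is in substance Medvedeva's theorem \cite{Me} that the
return map at a monodromic point has linear leading term; we prove the form that
we need. Levels, as in \ref{level}, are a standard measure of growth; see
\cite{MaMi}. Finally, Hieronymi and Walsberg \cite{HW} have proved Miller's
conjecture. Their theorem implies that if $(\ran,\gamma)$ does not define $\N$,
then each of its definable sets has interior or is nowhere dense. It does not say
for which $\gamma$ this happens, and we do not use it.

Section~\ref{S:prelim} collects the results that we quote and sets up the
resolution. Section~\ref{S:prelude} deals with the cases that need no logarithms.
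Section~\ref{S:main} states and proves Theorem~B and derives the results above.
Section~\ref{S:conc} discusses the one class of planar trajectories that we do
not classify.

\section{Preliminaries}\label{S:prelim}

The \textbf{Assouad dimension} $\Dim A$ of a nonempty set $A\subseteq\R^n$ is the
infimum of those $d\geq0$ for which there is a constant $K$ such that, whenever
$0<\rho<R$, each $\rho$-separated subset of $A$ of diameter at most $R$ has at
most $K(R/\rho)^d$ points. It is monotone, is unchanged by closure, and is at
most $1$ on subsets of $\R$.

\begin{blank}[{\cite[Theorem~A]{HM}}]\label{HM}
If an expansion of $\rbar$ does not define $\N$, then topological and Assouad
dimension agree on all nonempty coordinate projections of closed definable sets.
\end{blank}

The $\gamma$-sets are closed under products and finite intersections, and under
images and preimages by semialgebraic maps. As $\Omega$ is closed and disjoint
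from $\gamma$, the set $\gamma$ is locally closed. Hence each $\gamma$-set is a
projection of a constructible set definable in $(\rbar,\gamma)$, and so of a
closed one \cite[\S2]{HM}. Nonempty countable sets have topological dimension
$0$. This gives:

\begin{blank}\label{criterion}
If a countable $\gamma$-set has positive Assouad dimension, then
$(\rbar,\gamma)$ defines $\N$.
\end{blank}

\begin{blank}\label{known}
Let $\rr$ be an o-minimal expansion of $\rbar$, and let
$\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item \textup{(Miller \cite[3.4.2]{Mi05})} If $\rr$ defines no irrational power
function on $(0,\infty)$, then $(\rr,\alpha^\Z)$ is d-minimal. This applies to
$\ran$.
\item \textup{(Hieronymi \cite{H10})} If $\log\alpha/\log\beta$ is irrational,
then $(\rbar,\alpha^\Z,\beta^\Z)$ defines $\N$.
\item \textup{(Miller and Tyne \cite{MT})} Let $f$ be a unary function definable
in $\rr$ such that each definable unary function is eventually bounded by an
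iterate of $f$. If $T_{n+1}=f(T_n)$ and $T_n$ increases to $\infty$, then
$(\rr,\{T_n:n\in\N\})$ is d-minimal.
\item \textup{(Speissegger \cite{Sp})} Some o-minimal expansion of $\rr$ defines
every Rolle leaf of every nonsingular $C^1$ one-form definable in $\rr$.
\item \textup{(van den Dries \cite{vdD})} A bounded germ at $0^+$ definable in
$\ran$ has the form $h(t^{1/N})$, with $h$ analytic at $0$ and $N\geq1$ an
integer.
\end{enumerate}
\end{blank}

The next result is the theorem of Kaiser, Rolin and Speissegger on non-resonant
saddles, in its version for analytic unfoldings. It is not needed for Theorem~A.

\begin{blank}[\cite{KRS}]\label{KRS}
There is a polynomially bounded o-minimal expansion $\rqa$ of $\ran$ that defines
all real power functions and has the following property. Let $\lambda>0$ be
irrational. Let $h(x,y,\nu)$ be analytic near $[-1,1]^2\times\{0\}$, with
$|h|<\lambda$ and $h(0,0,\nu)=0$. Let $(1,D_\nu(t))$ be the point where the orbit
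of $x\partial_x-y(\lambda+h(x,y,\nu))\partial_y$ through $(t,1)$ meets $x=1$.
Then for some $\e>0$, the function $(t,\nu)\mapsto D_\nu(t)$ on
$(0,\e]\times[-\e,\e]$ is definable in $\rqa$.
\end{blank}

\subsection*{Resolution of a spiral}
Suppose for the rest of this section that $\gamma$ spirals. The facts in
\ref{resolution} and \ref{passage} are classical. They combine the
Poincar\'e--Bendixson theorem, reduction of singularities, and the leading terms
of Dulac's transition maps; see \cite{Du}, \cite[\S\S8, 9, 24]{IY} and \cite{Ro}.

\begin{dblank}\label{resolution}
There is a composition $\pi\colon M\to U$ of finitely many blowups of points
lying over zeros of $F$ with the properties below. The orbits of $F$ lift to a
foliation of $M$, generated near each point by an analytic vector field with at
most an isolated zero. Put $\tg=\pi^{-1}(\gamma)$, and let $\Gamma$ be its limit
set.
\begin{enumerate}
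\item Either $\Gamma$ is a closed leaf, in which case we put $k=0$, or $\Gamma$
is a polycycle formed by distinct hyperbolic sectors $C_1,\dots,C_k$, called
\textbf{corners}. The outgoing separatrix of each corner continues as the
incoming separatrix of the next, and a tail of $\tg$ runs through the corners in
cyclic order.
\item The vertex of each corner is a \textbf{saddle} (real eigenvalues of
opposite signs) or is \textbf{semihyperbolic} (exactly one nonzero eigenvalue).
\item If $\Omega=\{0\}$, then $\Gamma=\pi^{-1}(0)$, which is a union of invariant
smooth curves with normal crossings. The corners are the quadrants at its double
points, four at each.
\end{enumerate}
We fix such a $\pi$. The surface $M$ is covered by \textbf{standard charts}, in
which $\pi$ is polynomial. Definability in $M$ is understood in these charts.
\end{dblank}

\begin{dblank}\label{passage}
Choose short segments $\Sigma_0,\dots,\Sigma_k=\Sigma_0$ in standard charts,
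transverse to the foliation, with $C_i$ between $\Sigma_{i-1}$ and $\Sigma_i$.
Each is to start on $\Gamma$ and to lie on the side from which $\tg$ approaches.
Give each an affine parameter $t\geq0$ that vanishes on $\Gamma$. Following
leaves gives increasing germs $D_i$ from $\Sigma_{i-1}$ to $\Sigma_i$. The first
return map of $\Sigma_0$ is $P=D_k\circ\dots\circ D_1$; if $k=0$, it is an
analytic germ with $P'(0)>0$. The curve $\tg$ meets $\Sigma_0$ in a sequence
$t_0>t_1>\cdots$ tending to $0$, with $t_{n+1}=P(t_n)$. As $P$ is increasing, it
follows that $P(t)<t$ for all small $t>0$.

As $t\to0^+$ we have the following, for some $a>0$ and some integer $m\geq1$
depending on the corner.
\begin{enumerate}
\item At a saddle, $D_i(t)\sim at^{\lambda_i}$. The \textbf{exponent}
$\lambda_i$ is the absolute value of the incoming eigenvalue divided by that of
the outgoing one. Put $\ell_i=0$.
\item At a semihyperbolic corner that $\tg$ leaves along the center manifold,
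$-\log D_i(t)\sim at^{-m}$. Put $\ell_i=1$.
\item At a semihyperbolic corner that $\tg$ enters along the center manifold,
$-\log D_i^{-1}(t)\sim at^{-m}$. Put $\ell_i=-1$.
\end{enumerate}
\end{dblank}

The \textbf{level} of $\gamma$ is $\ell=\ell_1+\dots+\ell_k$. If all corners are
saddles, or if $k=0$, then $\ell=0$ and
\[
P(t)\sim ct^r,\qquad r=\lambda_1\cdots\lambda_k,\quad c>0.
\]
Since $P(t)<t$, we then have $r\geq1$, and $c\leq1$ if $r=1$.

Call a corner \textbf{logarithmic} if its vertex is semihyperbolic, or is a
saddle with rational exponent and no nonconstant analytic first integral.

\begin{proposition}\label{parity}
If $\Omega=\{0\}$, then $\ell=0$. If moreover all corners are saddles, then
$r=1$.
\end{proposition}

\begin{proof}
Put $E=\pi^{-1}(0)$. Near a double point of $E$, take coordinates in which $E$ is
$xy=0$. The Jacobian determinant $J$ of $\pi$ is then $x^ay^b$ times a unit.

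We claim that $a$ and $b$ are not both odd, and argue by induction on the number
of blowups. If we blow up a point on a single component, along which the Jacobian
has order $a$, then the new component has order $a+1$. If we blow up a double
point with orders $(a,b)$, then the new double points have orders $(a,a+b+1)$ and
$(b,a+b+1)$. If $a$ is odd, then $b$ is even by induction, and so $a+b+1$ is
even. The same holds with $a$ and $b$ exchanged. This proves the claim.

Orient $M\setminus E$ by pulling back the orientation of the plane. The flow of
$F$ preserves this orientation and the maps $D_i$ are increasing. Hence, as $\tg$
runs alongside $E$, it keeps $E$ on the same side throughout, say the right. In
the first quadrant, an arc running from the $y$-axis to the $x$-axis has the
double point on its right with respect to $dx\wedge dy$. Reflection in either
axis exchanges the sides. So $\tg$ runs through a given quadrant from the
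$y$-axis to the $x$-axis if and only if $xyJ>0$ there. Since $a+1$ and $b+1$ are
not both even, this holds in exactly two of the four quadrants.

Two corners with the same vertex that are traversed in opposite directions have
reciprocal exponents or opposite values of $\ell_i$. Now use
\ref{resolution}(3).
\end{proof}

\section{Prelude to the proof of Theorem A}\label{S:prelude}

We begin with the trajectories that do not spiral. The argument for these is
well known.

\begin{blank}\label{nospiral}
If $\gamma$ does not spiral and $\rr$ is an o-minimal expansion of $\ran$, then
$(\rr,\gamma)$ is o-minimal.
\end{blank}

\begin{proof}
A tail of $\gamma$ lies in a small open half-disc $V$ centered at $0$ in which
$F$ has no zeros. As $V$ is simply connected, Poincar\'e--Bendixson theory shows
that each orbit of $F$ in $V$ is a closed embedded line that separates $V$. A
curve everywhere transverse to $F$ therefore meets it at most once, so it is a
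Rolle leaf. By \ref{known}(4), the orbit $L$ containing the tail is definable in
an o-minimal expansion of $\rr$. The tail consists of a point of $L$ and one
component of its complement in $L$, so it is definable too. The rest of $\gamma$
is a compact analytic arc.
\end{proof}

Next we list three ways in which magnified copies of a set can fill an interval.

\begin{blank}\label{rescale}
In each of the following cases, $\Dim A=1$.
\begin{enumerate}
\item $A=\{s_n:n\in\N\}$, where $s_n\to\infty$ and $s_{n+1}-s_n\to0$.
\item $A=\{s_n:n\in\N\}$, where $s_n$ decreases to $0$ and $s_{n+1}/s_n\to1$.
\item $A=\{s_is'_j:i,j\in\N\}$, where $s_n,s'_n>0$, $s_{n+1}/s_n\to c$ and
$s'_{n+1}/s'_n\to c^\lambda$, with $0<c<1$ and $\lambda$ irrational.
\end{enumerate}
\end{blank}

\begin{proof}
In each case there are $a_n>0$ and $b_n\in\R$ such that
$\dist(x,a_nA+b_n)\to0$ for all $x\in[0,1]$. In (1), take $A-s_n$. In (2), take
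$A/s_n$. In (3), take $A/(s_ns'_n)$. This set contains
$s_{n+i}s'_{n+j}/(s_ns'_n)$, which tends to $c^{i+\lambda j}$ for fixed
$i,j\in\Z$, and these limits are dense in $(0,\infty)$.

Given $N\geq1$, choose $n$ so that each of $0,1/N,\dots,1$ is within $1/(3N)$ of
$a_nA+b_n$. With $\rho=1/(3Na_n)$, we obtain a $\rho$-separated subset of $A$ of
size $N+1$ and diameter at most $6N\rho$. As $N$ is arbitrary, $\Dim A=1$.
\end{proof}

\begin{blank}\label{powers}
Suppose that $\gamma$ spirals, all corners are saddles, and $r=1$. If $c=1$ or
some $\lambda_i$ is irrational, then some countable $\gamma$-set in $\R$ has
Assouad dimension $1$.
\end{blank}

\begin{proof}
Let $B_i$ be the set of parameters of the points of $\tg\cap\Sigma_i$. It is a
$\gamma$-set, and it is countable by transversality. We have $t_{n+1}/t_n\to c$.
If $c=1$, then $\Dim B_0=1$ by \ref{rescale}(2).

Otherwise let $i$ be least such that $\lambda_i$ is irrational. Then
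$\lambda=\lambda_1\cdots\lambda_i$ is irrational. For large $n$ the number
$t_n'=D_i\circ\dots\circ D_1(t_n)$ lies in $B_i$, and $t'_n\sim at_n^\lambda$ for
some $a>0$. So $t'_{n+1}/t'_n\to c^\lambda$. By \ref{rescale}(3), the countable
$\gamma$-set $\{xy:x\in B_0,\ y\in B_i\}$ has dimension $1$.
\end{proof}

This argument uses nothing but leading terms. It cannot detect a resonant saddle
that has no first integral, because such a saddle has the same leading term as a
linear one. For that we must look at $\tg$ inside the corner.

\section{Logarithms and the proof of Theorem A}\label{S:main}

In this section $\gamma$ spirals, and we use the notation of \ref{resolution} and
\ref{passage}. Theorem~A will follow from a more detailed statement.

\begin{thmb}
Suppose that $\gamma$ spirals and has level $0$.
\begin{enumerate}
\item If no corner is logarithmic, all exponents are rational, $r=1$ and $c<1$,
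then $(\ran,\gamma)$ is interdefinable with $(\ran,c^\Z)$.
\item If no corner is logarithmic and $r>1$, then $(\ran,\gamma)$ is d-minimal,
is not o-minimal, and defines no infinite group $\alpha^\Z$.
\item In all other cases, some countable $\gamma$-set in $\R$ has Assouad
dimension $1$, and $(\rbar,\gamma)$ defines $\N$.
\end{enumerate}
\end{thmb}

We first examine a logarithmic corner. Away from its two separatrices, a
polynomial change of coordinates reveals everything that we need. For $L>1$ put
\[
K_L=\{(x,y):x>0,\ 1/L\leq y/x\leq L\}.
\]

\begin{blank}\label{cone}
Let $C$ be a logarithmic corner. There are local coordinates $z=(x,y)$ centered
at its vertex, obtained from a standard chart by a polynomial change, in which
the separatrices of $C$ are tangent to the positive half-axes and the following
holds. For some local generator $Y$ of the foliation, some nonconstant monomial
$u$ in $x$ and $y$, some integer $m\geq1$ and some nonzero reals $\beta$ and
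$\mu$, we have
\[
Y\bigl(\log(y/x)\bigr)=-\mu+o(1),\qquad Y(u)=(\beta+o(1))\,u^{m+1}
\]
as $z\to0$ in $K_L$, for each $L>1$.
\end{blank}

\begin{proof}
Start with affine coordinates in which the separatrices of $C$ are tangent to the
positive half-axes. All further changes will be tangent to the identity. In $K_L$
both $x$ and $y$ are comparable to $|z|$.

Suppose that the vertex is a saddle. We may take the linear part of $Y$ to be
$qx\partial_x-py\partial_y$, with $p,q\geq1$ coprime integers. Put $u=x^py^q$. The
formal Poincar\'e--Dulac normal form of $Y$ is
\[
xA(u)\partial_x+yB(u)\partial_y,\qquad A(0)=q,\quad B(0)=-p.
\]
If $pA+qB$ were zero, then $u$ would be a formal first integral. By Mattei and
Moussu \cite{MaMo} there would then be a nonconstant holomorphic first integral,
and its real or imaginary part would be a nonconstant real one. So
$pA+qB=\beta u^m+\cdots$ with $\beta\neq0$ and $m\geq1$.

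Fix $N>m(p+q)+1$, and truncate the normalizing transformation so that $Y$ agrees
with its normal form up to $O(|z|^N)$. In $K_L$ we then have
\[
Y\bigl(\log(y/x)\bigr)=-(p+q)+o(1),\qquad
\frac{Y(u)}{u}=\beta u^m+O(u^{m+1})+O(|z|^{N-1}).
\]
Since $u$ is comparable to $|z|^{p+q}$ there, the last term is $o(u^m)$.

Suppose that the vertex is semihyperbolic. We may take the linear part of $Y$ to
be $-y\partial_y$. The formal normal form is $A(x)\partial_x+yB(x)\partial_y$
with $B(0)=-1$. Here $A\neq0$ because the zero is isolated, so
$A=\beta x^{m+1}+\cdots$ with $\beta\neq0$ and $m\geq1$. After a polynomial
change,
\[
Y(x)=\beta x^{m+1}+O(|z|^{m+2}),\qquad Y(y)=-y+O(|z|^2).
\]
Take $u=x$ and $\mu=1$.
\end{proof}

Call a subset of $\R$ \textbf{attainable} if it lies in the closure of a
countable $\gamma$-set. The next result is the step that we shall iterate.

\begin{proposition}\label{log}
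Suppose that some corner is logarithmic. If $A\subseteq(0,\infty)$ is attainable,
then so is $\log A$.
\end{proposition}

\begin{proof}
Use the notation of \ref{cone}, and work in a small disc about the vertex on
which $Y$ is analytic. In these coordinates $\pi$ is semialgebraic, so the part
of $\tg$ in the disc is a $\gamma$-set. For $s>0$, let $Z_s$ be the set of points
of $\tg$ in the disc with $x>0$ and $y=sx$.

Each $Z_s$ is countable. Otherwise the analytic curve $\tg$ would contain a
segment of the ray $y=sx$. Then $Y$ would be tangent to this ray all the way to
$0$, contrary to \ref{cone}.

The separatrices of $C$ lie on opposite sides of the ray $y=x$ near $0$. Each
sufficiently late passage of $\tg$ through $C$ therefore crosses this ray, at
points $w_n\in Z_1$ that tend to $0$. Fix $s>0$ and $L>\max(s,1/s)$. Near $0$ in
$K_L$, the function $\sigma=\log(y/x)$ is a parameter along leaves, and by
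\ref{cone}
\[
\frac{d}{d\sigma}\,u^{-m}=b+o(1),\qquad\text{where } b=m\beta/\mu\neq0.
\]
Follow the leaf from $w_n$ while $\sigma$ moves from $0$ toward $\log s$. As long
as we remain near $0$, the value of $u^{-m}$ stays within a bounded distance of
$u(w_n)^{-m}$, which tends to $\infty$. In $K_L$, large values of $u^{-m}$ occur
only near $0$. So for large $n$ the leaf does remain near $0$, within the same
passage of $\tg$, and it reaches a point $z_n\in Z_s$. Moreover $z_n\to0$,
uniformly along the arc, and integration gives
\begin{equation}\label{limit}
u(z_n)^{-m}-u(w_n)^{-m}\longrightarrow b\log s.
\end{equation}

Now let $A$ lie in the closure of a countable $\gamma$-set $B$. We may assume
that $B\subseteq(0,\infty)$. Put
\[
B'=\bigl\{\,b^{-1}\bigl(u(z)^{-m}-u(w)^{-m}\bigr):
w\in Z_1,\ s\in B,\ z\in Z_s\,\bigr\}.
\]
This is a countable $\gamma$-set. By \eqref{limit} its closure contains $\log B$,
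and hence $\log A$.
\end{proof}

We did not have to select the pairs $(z,w)$ that belong to one passage. The other
pairs add only countably many points, and they cannot lower the dimension.

To see that finitely many logarithms suffice, write $\log_j$ for the $j$-th
iterate of $\log$, and put
\[
f(T)=1/P(1/T),\qquad T_n=1/t_n.
\]
Thus $T_{n+1}=f(T_n)$, and $T_n$ increases to $\infty$.

\begin{blank}\label{level}
If $j\geq k+4$, then $\log_{j+\ell}f(T)-\log_jT\to0$ as $T\to\infty$. In
particular, $\ell\geq0$.
\end{blank}

\begin{proof}
If two functions tend to $\infty$ and have bounded difference, then the
difference of their logarithms tends to $0$. This settles the case $k=0$.

For $k\geq1$, put $f_i(T)=1/D_i(1/T)$. By \ref{passage}, the following is
bounded: $\log_2f_i(T)-\log_2T$ if $\ell_i=0$; $\log_3f_i(T)-\log_2T$ if
$\ell_i=1$; and $\log_2f_i(T)-\log_3T$ if $\ell_i=-1$. Hence
$\log_{j+\ell_i}f_i(T)-\log_jT\to0$ for all $j\geq4$. Apply this to each factor
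of $f=f_k\circ\dots\circ f_1$. If $\ell$ were negative, we would have $f(T)<T$
for large $T$.
\end{proof}

\begin{blank}\label{wild}
If $\ell=0$ and some corner is logarithmic, then some countable $\gamma$-set in
$\R$ has Assouad dimension $1$.
\end{blank}

\begin{proof}
Put $j=k+4$. The set $\{T_n:n\in\N\}$ is a countable $\gamma$-set. For large
$n_0$, applying \ref{log} $j$ times shows that $A=\{\log_jT_n:n\geq n_0\}$ is
attainable. By \ref{level} and \ref{rescale}(1), $\Dim A=1$. A countable
$\gamma$-set whose closure contains $A$ then has dimension $1$.
\end{proof}

We turn to the tame cases. Here the whole family of turns is definable in an
o-minimal structure, and only the sequence $(t_n)$ has to be added.

\begin{blank}\label{turns}
Suppose that no corner is logarithmic. Let $\rr=\ran$ if all exponents are
rational, and $\rr=\rqa$ otherwise. Then there are $\delta>0$ and a continuous
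map $\Phi\colon(0,\delta)\times[0,1]\to M$, definable in $\rr$, such that each
$\Phi(t,\cdot)$ parametrizes injectively the arc of leaf from the point $t$ of
$\Sigma_0$ to its first return $P(t)$. These arcs tend to $\Gamma$ uniformly as
$t\to0$.
\end{blank}

\begin{proof}
At each corner choose analytic coordinates in which the incoming separatrix is
the positive $y$-axis and the outgoing one is the positive $x$-axis. In a small
square $(0,\e]^2$ the leaves are graphs of decreasing functions. We claim that
they are the level sets of a function $H$ definable in $\rr$.

If the exponent is rational, there is a nonconstant analytic first integral $H$
with $H(0)=0$. Its complex zero set is a union of separatrices, so $H$ is
$x^ay^b$ times a unit. Both $a$ and $b$ are positive, since both eigenvalues are
nonzero. After absorbing the unit into $x$, we have $H=\pm x^ay^b$.

If the exponent $\lambda$ is irrational, then after scaling the coordinates we
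may take the generator to be $Y=x\partial_x-y(\lambda+h(x,y))\partial_y$, with
$h$ analytic near $[-1,1]^2$, $h(0,0)=0$ and $|h|<\lambda$. Apply \ref{KRS} to
$h(x,\nu y)$. For $\nu>0$, the map $(x,y)\mapsto(x,\nu y)$ takes the field with
parameter $\nu$ to $Y$. So the leaf of $Y$ through $(x,y)$ meets $x=1$ at the
height $H(x,y)=yD_y(x)$. This proves the claim.

Parametrize the arc that enters the square at $(x_0,\e)$ by
$x=x_0+\tau(\e-x_0)$, for $0\leq\tau\leq1$. The resulting family of arcs is
continuous and definable. The rest of $\Gamma$ is a finite union of compact arcs
that lie in analytic flow boxes. In a flow box, the passage between two
transversals is analytic up to and including the separatrix, and so is definable
in $\ran$. Concatenate these finitely many families.
\end{proof}

In the situation of \ref{turns}, $P$ is definable in $\rr$. After shortening
$\Sigma_0$ we may assume that $t_0<\delta$. Then $\gamma$ is the union of a
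compact analytic arc and the set $\pi\Phi(\{t_n:n\in\N\}\times[0,1])$. Therefore
\begin{equation}\label{inter}
(\rr,\gamma)\ \text{ is interdefinable with }\ (\rr,\{t_n:n\in\N\}).
\end{equation}

\subsection*{Proof of Theorem B}
(1) Here $\rr=\ran$. By \ref{known}(5), for some $N$ the germ $P(v^N)^{1/N}$ is
analytic at $v=0$, with derivative $c^{1/N}<1$. By Koenigs' theorem it is
conjugate to multiplication by $c^{1/N}$, by a real analytic germ $\kappa_0$
tangent to the identity. Put $\kappa(t)=\kappa_0(t^{1/N})^N$. After shrinking
$\delta$, the function $\kappa$ is increasing and continuous on $(0,\delta)$, is
definable in $\ran$, tends to $0$ at $0$, and satisfies
\begin{equation}\label{koenigs}
\kappa(P(t))=c\,\kappa(t).
\end{equation}
So $\kappa(t_n)=c^n\kappa(t_0)$, and the result follows from \eqref{inter}.

(2) The germ $f$ is definable in $\rqa$, and $f(T)\sim T^r/c$ with $r>1$. As
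$\rqa$ is polynomially bounded, each of its unary functions is eventually bounded
by an iterate of $f$. By \ref{known}(3) and \eqref{inter}, $(\rqa,\gamma)$ is
d-minimal. So is its reduct $(\ran,\gamma)$, which defines an infinite discrete
set and hence is not o-minimal. If the reduct defined an infinite group
$\alpha^\Z$, then $(\rqa,\gamma)$ would also define $\alpha^{\sqrt2\,\Z}$. It
would then define $\N$ by \ref{known}(2), which is impossible.

(3) If some corner is logarithmic, apply \ref{wild}. If none is, then all corners
are saddles. As we are not in case (1) or (2), we have $r=1$, and either $c=1$ or
some exponent is irrational. Apply \ref{powers}. In both cases $\N$ is definable
by \ref{criterion}. \qed

\subsection*{Proof of Theorems A and A$'$}
The three cases of Theorem~A exclude one another, because $(\ran,\alpha^\Z)$ is
d-minimal and not o-minimal. If $\gamma$ does not spiral, apply \ref{nospiral}.
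If it spirals, then by \ref{parity} we are in case (1) or case (3) of Theorem~B.
It remains to show that in case (1), $F$ is subanalytically linear at $0$.

Fix $\delta'<\delta$ and put $X=(0,\delta']\times[0,1]$. Identify $\R^2$ with
$\mathbb C$, and consider two maps on $X$:
\[
\Psi_1=\pi\circ\Phi,\qquad
\Psi_2(t,\tau)=\kappa(t)\,c^{\tau}e^{2\pi i\tau}.
\]
Both are definable in $\ran$. Both tend to $0$ as $t\to0$, uniformly in $\tau$,
so they extend continuously to the one-point compactification of $X$.

Each map identifies $(t,1)$ with $(P(t),0)$ and makes no other identifications.
For $\Psi_2$ this follows from \eqref{koenigs}. For $\Psi_1$, note that $P$ is a
first return map, and that the arcs avoid the invariant set $\pi^{-1}(0)$, off
which $\pi$ is injective.

The two extended maps are thus continuous maps on a compact space with the same
fibers. They induce a homeomorphism between their images, which fixes $0$ and is
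definable in $\ran$. The image of the extended $\Psi_2$ contains the disc
$|z|<c\,\kappa(\delta')$. By invariance of domain, the image of the extended
$\Psi_1$ is also a neighborhood of $0$. The homeomorphism takes arcs of orbits of
$F$ to arcs of orbits of $\dot z=(\log c+2\pi i)z$. This proves Theorem~A.

In Theorem~A$'$, the implication (1)$\Rightarrow$(2) is \ref{criterion}. If (2)
holds, then we are in case (1) of Theorem~B, and we have just derived (3). If (3)
holds, then a tail of $\gamma$ is a subanalytic image of a tail of a logarithmic
spiral. So $\gamma$ is definable in some $(\ran,\alpha^\Z)$, and (4) follows from
\ref{known}(1). Finally, (4)$\Rightarrow$(1) is immediate. \qed

\subsection*{Proof of \ref{hyperbolic}}
No blowups are needed and $\ell=0$, so the first claim follows from Theorem~B.

For the second, take the replicator equation of the rock-scissors-paper game
\cite{HS} on the plane $x_1+x_2+x_3=1$:
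\[
\dot x_i=x_i\bigl((Ax)_i-x\cdot Ax\bigr),\qquad
A=\begin{pmatrix}0&-a&b\\ b&0&-a\\ -a&b&0\end{pmatrix},
\]
where $a>b>0$ and $a/b$ is irrational. The boundary of the triangle $x_i\geq0$ is
a polycycle, and the eigenvalues at each vertex are $-a$ and $b$. So no corner is
logarithmic, and $r=(a/b)^3>1$. Interior trajectories that start near the
boundary spiral onto it, and case (2) of Theorem~B applies to them. \qed

\section{Concluding remarks}\label{S:conc}

\begin{dblank}
Irrational exponents play opposite roles in the two halves of Theorem~B. When
$r=1$, a single irrational exponent makes $\N$ definable. When $r>1$ such
exponents are harmless, and only logarithmic corners matter. The reason is that
$\log T_n$ grows at most linearly in the first case and exponentially in the
second. Passing to a second transversal cannot make the latter sequence dense at
any scale, but iterated logarithms can.
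\end{dblank}

\begin{dblank}
All trajectories that spiral into a given zero of $F$ generate the same expansion
of $\ran$. Indeed, by \ref{resolution}(3) they have the same corners and the same
return map. In case (1) of Theorem~B the expansion is $(\ran,c^\Z)$. In case (3)
it is $(\rbar,\N)$, since that structure defines all Borel sets.
\end{dblank}

\subsection*{What remains}
We have not classified the trajectories of positive level. By \ref{parity}, they
never tend to a point. By \ref{level}, each of their turns adds at least one
exponential to $T_n$, so no fixed number of logarithms slows the sequence down
enough. For these trajectories we have only a conditional result. Recall that a
structure is \textbf{exponentially bounded} if each definable unary function is
eventually bounded by an iterate of $\exp$.

\begin{blank}
Suppose that $\ell>0$. If the family of arcs from $\Sigma_0$ to their first
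returns is definable in an exponentially bounded o-minimal expansion $\rr$ of
$\ran$, then $(\rr,\gamma)$ is d-minimal.
\end{blank}

\begin{proof}
The statement \eqref{inter} holds as before. By \ref{level}, the $i$-th iterate
of $f$ eventually exceeds the $(i\ell-1)$-th iterate of $\exp$. Apply
\ref{known}(3).
\end{proof}

The hypothesis is a form of the question on transition maps raised in
\cite{KRS}. It holds with $\rr=(\ran,\exp)$ if, for instance, each corner is
analytically equivalent to a linear saddle or to a sector of
$x^2\partial_x-y\partial_y$, which has the first integral $ye^{-1/x}$.

One may also ask about dimension three and higher. Proposition~\ref{log} has an
evident analogue on invariant analytic surfaces, but our use of a single monotone
sequence of returns is special to the plane.

\begin{thebibliography}{99}

\bibitem{vdD} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg
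theorem, and some nondefinability results}, Bull. Amer. Math. Soc. \textbf{15}
(1986), 189--193.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and
o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{Du} F. Dumortier, \emph{Singularities of vector fields on the plane},
J. Differential Equations \textbf{23} (1977), 53--106.

\bibitem{FHM} A. Fornasiero, P. Hieronymi and C. Miller, \emph{A dichotomy for
expansions of the real field}, Proc. Amer. Math. Soc. \textbf{141} (2013),
697--698.

\bibitem{H10} P. Hieronymi, \emph{Defining the set of integers in expansions of
the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138}
(2010), 2163--2168.

\bibitem{H26} P. Hieronymi, \emph{Every transcendental entire function defines
$\Z$ over the real field}, arXiv:2612.16939.

\bibitem{HM} P. Hieronymi and C. Miller, \emph{Metric dimensions and tameness in
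expansions of the real field}, Trans. Amer. Math. Soc. \textbf{373} (2020),
849--874.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{A proof of Miller's
conjecture}, arXiv:2612.28259.

\bibitem{HS} J. Hofbauer and K. Sigmund, \emph{Evolutionary games and population
dynamics}, Cambridge University Press, 1998.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic
differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.

\bibitem{KRS} T. Kaiser, J.-P. Rolin and P. Speissegger, \emph{Transition maps at
non-resonant hyperbolic singularities are o-minimal}, J. Reine Angew. Math.
\textbf{636} (2009), 1--45.

\bibitem{Ke} A. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in
Math. 156, Springer, 1995.

\bibitem{MaMi} D. Marker and C. Miller, \emph{Levelled o-minimal structures},
Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 241--249.

\bibitem{MaMo} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales
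premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 469--523.

\bibitem{Me} N. B. Medvedeva, \emph{The principal term of the monodromy
transformation of a monodromic singular point is linear}, Siberian Math. J.
\textbf{33} (1992), 280--288.

\bibitem{Mi05} C. Miller, \emph{Tameness in expansions of the real field}, Logic
Colloquium '01, Lect. Notes Log. 20, Assoc. Symbol. Logic, 2005, 281--316.

\bibitem{Mi11} C. Miller, \emph{Expansions of o-minimal structures on the real
field by trajectories of linear vector fields}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 319--330.

\bibitem{MS} C. Miller and P. Speissegger, \emph{A trichotomy for expansions of
$\ran$ by trajectories of analytic planar vector fields}, preliminary report,
version of April 25, 2011,
\texttt{people.math.osu.edu/miller.1987/trichot.pdf}.

\bibitem{MT} C. Miller and J. Tyne, \emph{Expansions of o-minimal structures by
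iteration sequences}, Notre Dame J. Formal Logic \textbf{47} (2006), 93--99.

\bibitem{Ro} R. Roussarie, \emph{Bifurcations of planar vector fields and
Hilbert's sixteenth problem}, Progr. Math. 164, Birkh\"auser, 1998.

\bibitem{Sp} P. Speissegger, \emph{The Pfaffian closure of an o-minimal
structure}, J. Reine Angew. Math. \textbf{508} (1999), 189--211.

\end{thebibliography}

\end{document}
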